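\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^1}

\begin{document}

\title[A short proof for the critical 3D Muskat problem]
{A short proof of global well-posedness for the 3D Muskat problem
in the critical Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gancedo and Lazar proved that the stable 3D Muskat problem is globally
well-posed for data in $\dot H^2\cap\dot W^{1,\infty}$ that are small in
$\dot H^2$, with no restriction on the size of the slope. We give a short,
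self-contained proof. The linearized Muskat operator is both a divergence and
a nonlocal drift-diffusion operator, and comparing the two forms computes the
most singular term of the $\dot H^2$ estimate exactly. One pointwise bound on
the kernel then gives the energy inequality, the control of the slope and
uniqueness. The smallness condition improves to
$\|f_0\|_{\dot H^2}\le c(1+\|\nabla f_0\|_{L^\infty}^2)^{-3/4}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider two immiscible, incompressible fluids of equal viscosity filling a
three-dimensional porous medium. With the physical constants normalized, the
velocity $v$, the pressure $p$ and the density $\rho$ satisfy Darcy's law and
the conservation of mass,
\[
v=-\nabla p-(0,0,\rho),\qquad \nabla\cdot v=0,\qquad
\partial_t\rho+v\cdot\nabla\rho=0 .
\]
In the stable Muskat problem, $\rho$ takes two values and the heavier fluid
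lies under the graph of a function $f(t,\cdot):\R^2\to\R$. C\'ordoba and
Gancedo \cite{CG} reduced the system to an equation for $f$. After a rescaling
of time, it is
\begin{equation}\label{M}\tag{$\mathcal M$}
\partial_tf=P.V.\int_{\R^2}
\frac{y\cdot\nabla_x\Delta_yf}{(1+(\Delta_yf)^2)^{3/2}}\,\frac{dy}{|y|^2},
\qquad f(0)=f_0,
\end{equation}
where $\Delta_yf(x)=(f(x)-f(x-y))/|y|$. The scaling
$f\mapsto\mu^{-1}f(\mu t,\mu x)$ preserves the equation and the semi-norms of
$\dot H^2$ and $\dot W^{1,\infty}$, so these two spaces are critical.

Local well-posedness was proved for smooth data in \cite{CG}, and in all
subcritical spaces $H^s$ by Nguyen and Pausader \cite{NP}. Large solutions may
cease to be graphs \cite{CCFGL}. In 3D, Constantin, C\'ordoba, Gancedo,
Rodr\'iguez-Piazza and Strain \cite{CCGRS} constructed global weak solutions
for slopes below $1/3$, and Cameron \cite{Cam} obtained global classical
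solutions for slopes below $1/\sqrt5$. In 2D, C\'ordoba and Lazar \cite{CL}
allowed arbitrary slopes by assuming smallness in the critical Sobolev space.

The corresponding 3D theorem is due to Gancedo and Lazar \cite{GL}. They write
\eqref{M} with oscillatory integrals and reach the $\dot H^2$ estimate through
a long sequence of symmetrizations. Alazard and Nguyen \cite{AN2} gave a second
proof, for bounded data, as a consequence of a local theory for large critical
data. They split the nonlinearity into an elliptic operator, a transport term
and a remainder, and commute Fourier multipliers with the equation. In both
proofs the transport part is separated from the dissipation and must be
estimated by itself.

The purpose of this article is to avoid that separation. The linearized
operator $L$ is a drift plus a nonlocal diffusion with kernel $k(x,y)|y|^{-3}$.
Hence $2wLw$ equals $L(w^2)$ minus a quadratic expression in the differences
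of $w$. But $L$ is also a divergence, so $L(w^2)$ has integral zero. Formally,
\begin{equation}\label{idea}
2\int w\,Lw\,dx=-\iint k(x,y)\,\frac{|w(x)-w(x-y)|^2}{|y|^3}\,dy\,dx .
\end{equation}
The drift has disappeared. Moreover, the negative part of $k|y|^{-3}$ is
dominated by a function of $y$ whose integral is at most
$C\|f\|_{\dot H^{5/2}}^2$. These two facts give the $\dot H^2$ estimate with no
symmetrization, no commutator and no theorem on singular integrals.

Several ingredients come from earlier work. The divergence form of \eqref{M}
and the kernel $k$ both appear in \cite{CCGRS}, and the positivity of $k$ for
small slopes is the basis of the maximum principles in \cite{CCGRS,Cam}. The
pointwise formula for $2wLw$ is of the type introduced by A.~C\'ordoba and
D.~C\'ordoba \cite{CC}. Constantin, Gancedo, Shvydkoy and Vicol \cite{CGSV}
applied such a formula to $f''$ in 2D, treating the drift separately.
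Controlling the slope by the $L^2_t\dot H^{5/2}$ norm and closing with a
bootstrap is the strategy of \cite{GL}. Uniqueness by a maximum principle
follows \cite{CGSV,Cam,CNX}, and related viscous approximations are used in
\cite{CCGRS,AN1}. Our contribution is to apply \eqref{idea} to the whole
linearized operator, to combine it with the lower bound \eqref{kernel} on $k$,
and to use an approximation that preserves both.

\section{Main result}

We denote by $\dot H^2\cap\dot W^{1,\infty}$ the set of Lipschitz functions on
$\R^2$ with $\nabla^2f\in L^2$. No decay is assumed. Set
\[
X_T=L^\infty([0,T];\dot H^2\cap\dot W^{1,\infty})\cap L^2([0,T];\dot H^{5/2}).
\]

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let
$f_0\in\dot H^2\cap\dot W^{1,\infty}$, let $K=\|\nabla f_0\|_{L^\infty}$, and
assume that
\begin{equation}\label{small}
\|f_0\|_{\dot H^2}\le c\,(1+K^2)^{-3/4}.
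\end{equation}
Then \eqref{M} has a unique global solution that belongs to $X_T$ for every
$T>0$. For all $t\ge0$,
\begin{equation}\label{bounds}
\|\nabla f(t)\|_{L^\infty}\le2K,\qquad
\|f(t)\|_{\dot H^2}^2+\frac{\pi}{(1+4K^2)^{3/2}}
\int_0^t\|f\|_{\dot H^{5/2}}^2\,ds\le2\|f_0\|_{\dot H^2}^2 .
\end{equation}
\end{theorem}

\begin{remark}
The hypothesis in \cite{GL,AN2} is \eqref{small} with $-3/2$ in place of
$-3/4$, which is more restrictive. Uniqueness holds on any interval $[0,T]$
and does not use \eqref{small}.
\end{remark}

\begin{remark}
In a homogeneous space, the principal value at infinity needs a comment. Its
convergence depends on a single vector $U_R[f_0](0)\in\R^3$, defined in
\eqref{U}. Suppose that this vector has a limit as $R\to\infty$. This is the
case when $f_0$ is bounded, as in \cite{AN2}, or square integrable, as in the
approximation argument of \cite{GL}. Then both existence and uniqueness hold
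for \eqref{M} exactly as written. For the remaining data, such as
$f_0=\varepsilon\langle x\rangle/\log(2+\langle x\rangle)$ with
$\langle x\rangle=(1+|x|^2)^{1/2}$, no function in $X_T$ satisfies \eqref{M}
literally. One must subtract a divergent constant velocity, and the theorem
holds with this convention. See Definition \ref{def} and
Proposition \ref{literal}.
\end{remark}

Section \ref{s:form} gives the two forms of the equation, and
Section \ref{s:set} fixes the functional setting. The $\dot H^2$ estimate is
proved in Section \ref{s:H2}. In Section \ref{s:slope} we control the slope
and close the estimates. Sections \ref{s:ex} and \ref{s:un} contain existence
and uniqueness.

\section{Two formulations of the 3D Muskat problem}\label{s:form}

Write $y=r\theta$ with $r=|y|$ and $\theta\in\Sp$, and set
\[
\delta_yu(x)=u(x)-u(x-y),\qquad \Delta_yu=\frac{\delta_yu}{|y|},\qquad
e_yu=\theta\cdot\nabla u-\Delta_yu .
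\]
We abbreviate $a=\Delta_yf$. Let
\[
G(a)=\frac a{(1+a^2)^{1/2}},\qquad F(a)=G'(a)=\frac1{(1+a^2)^{3/2}} .
\]
Then $0<F\le1$, $|F'|\le\frac32F$, and $F''$ is bounded. Call a function
\emph{admissible} if its gradient is bounded and uniformly
$\frac12$-H\"older. For admissible $f$ and $R\ge1$, the truncated right-hand
side of \eqref{M} is the absolutely convergent integral
\begin{equation}\label{N1}
N_R(f)=\int_{|y|<R}F(a)\,\theta\cdot\delta_y\nabla f\,\frac{dy}{|y|^2}
=\int_{|y|<R}\theta\cdot\nabla_xG(a)\,\frac{dy}{|y|}.
\end{equation}
Its linearization is $L_R[f]u=\frac d{ds}N_R(f+su)|_{s=0}$. We write $Lu$ when
$f$ and $R$ are clear.

\begin{prop}
For admissible $f$ and $u$,
\begin{align}
N_R(f)&=\int_{|y|<R}F(a)\,e_yf\,\frac{dy}{|y|^2}
-\int_{\Sp}G(\Delta_{R\theta}f)\,d\theta,\label{N2}\\
Lu&=\int_{|y|<R}\theta\cdot\nabla_x\big(F(a)\Delta_yu\big)\frac{dy}{|y|},
\label{L1}\\
Lu&=\int_{|y|<R}\big(F(a)\,y\cdot\nabla u-k\,\delta_yu\big)\frac{dy}{|y|^3}
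-\frac1R\int_{\Sp}F(\Delta_{R\theta}f)\,\delta_{R\theta}u\,d\theta,\label{L2}
\end{align}
where $k=F(a)-F'(a)\,e_yf$. Moreover,
\begin{equation}\label{kernel}
k\ge\tfrac12F(a)-2|e_yf|^2 .
\end{equation}
\end{prop}

\begin{proof}
The operator $\theta\cdot\nabla_x+\partial_r$ annihilates $f(x-r\theta)$.
Applying it to $ra=f(x)-f(x-r\theta)$ gives
$(\theta\cdot\nabla_x+\partial_r)a=e_yf/r$. Therefore
\[
\theta\cdot\nabla_xG(a)=F(a)\,\frac{e_yf}r-\partial_rG(a).
\]
Integrate with respect to $dy/|y|=dr\,d\theta$. The boundary term at $r=0$ is
$\int_{\Sp}G(\theta\cdot\nabla f)\,d\theta$, which vanishes because $G$ is odd.
This proves \eqref{N2}.

Now replace $f$ by $f+su$ in \eqref{N1} and \eqref{N2} and differentiate in
$s$. The differentiated integrands are $O(|y|^{-3/2})$, and we obtain
\eqref{L1} and \eqref{L2}. Finally, \eqref{kernel} follows from
$k\ge F(a)(1-\frac32|e_yf|)$ and $\frac32|e|\le\frac12+2e^2$.
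\end{proof}

The last term of \eqref{L2} is itself a diffusion with a positive kernel. For
this reason the truncation will contribute only terms of the good sign.

\section{Functional setting and notations}\label{s:set}

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$.

\subsection{The critical quantities}
For $f\in\dot H^2\cap\dot W^{1,\infty}$, let
\[
E=\|\nabla^2f\|_{L^2}^2=\|f\|_{\dot H^2}^2,\qquad
D=\int_{\R^2}\|\delta_y\nabla^2f\|_{L^2}^2\frac{dy}{|y|^3}
=4\pi\|f\|_{\dot H^{5/2}}^2,
\]
where the equalities come from Plancherel's theorem. All error terms will be
measured by
\[
\Omega=\Omega(f)=\int_{\R^2}\omega(|y|)^2\frac{dy}{|y|^3},
\qquad\text{where}\quad
\omega(r)=\sup_{|y|\le r}\|\delta_y\nabla f\|_{L^\infty}.
\]
The next lemma is the classical embedding
$\dot H^{3/2}\hookrightarrow\dot B^{1/2}_{\infty,2}$ applied to $\nabla f$.

\begin{lemma}\label{emb}
If $D<\infty$, then $f$ is admissible and
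\[
\Omega\lesssim D,\qquad |e_yf|\le\omega(|y|)\le(\Omega|y|)^{1/2},\qquad
\|N_1(f)\|_{L^\infty}\lesssim\Omega^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $h=|\widehat{\nabla^2f}|$ and $\beta(s)=\min(s,1/s)^{1/2}$, so that
$\min(1,s)=s^{1/2}\beta(s)$ and $\int_0^\infty\beta(s)\,ds/s=4$. Since
$\delta_y\nabla f\in L^2$, Fourier inversion and Cauchy--Schwarz give
\[
\omega(r)^2\lesssim\Big(\int\min(1,r|\xi|)\,h\,\frac{d\xi}{|\xi|}\Big)^2
\le r\Big(\int\beta(r|\xi|)\frac{d\xi}{|\xi|^2}\Big)
\Big(\int\beta(r|\xi|)\,|\xi|\,h^2\,d\xi\Big).
\]
The first integral on the right equals $8\pi$. Integration against $dr/r^2$
yields $\Omega\lesssim D$. Since $\omega$ is nondecreasing,
$\Omega\ge\omega(r)^2/r$. The bound on $e_yf$ follows from
$e_yf=\int_0^1\theta\cdot\delta_{sy}\nabla f\,ds$, and the bound on $N_1(f)$
from \eqref{N1}.
\end{proof}

\subsection{The principal value at infinity}
Let $n_f=(\nabla f,-1)$. By \eqref{N2},
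\begin{equation}\label{split}
N_R(f)=N_1(f)+U_R[f]\cdot n_f,
\end{equation}
where the far-field velocity $U_R[f]:\R^2\to\R^3$ is defined for any Lipschitz
$f$ by
\begin{equation}\label{U}
U_R[f]=\int_{1<|y|<R}F(a)\,(\theta,a)\,\frac{dy}{|y|^2}
+(0,0,1)\int_{\Sp}\big(G(\Delta_{R\theta}f)-G(\Delta_\theta f)\big)d\theta .
\end{equation}
We use the weight $\psi(x)=\langle x\rangle^{3/4}$ and the norm
$\|u\|_\psi=\sup|u|/\psi$. Note that $\psi\ge1$, $|\nabla\psi|\le1$,
$|\nabla^2\psi|\lesssim1$ and $\psi(x-y)\lesssim\psi(x)\psi(y)$. Let $Y$ be the
separable Banach space of continuous functions $u$ such that $u/\psi\to0$ at
infinity, with this norm.

\begin{lemma}
Let $f,g$ be Lipschitz with $\|f-g\|_\psi<\infty$. Then
\begin{align}
|U_R[f](x)-U_R[g](x)|&\lesssim\|f-g\|_\psi\,\psi(x),\label{far1}\\
|U_R[f](x)-U_R[f](x')|&\lesssim\|\nabla f\|_{L^\infty}|x-x'|^{1/4},\label{far2}
\end{align}
and both differences have a limit as $R\to\infty$.
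\end{lemma}

\begin{proof}
Let $u=f-g$. The functions $F(a)$, $aF(a)$ and $G(a)$ are Lipschitz, so
\begin{equation}\label{far0}
|U_R[f]-U_R[g]|\lesssim\int_{|y|>1}|\delta_yu|\frac{dy}{|y|^3}
+\int_{\Sp}\Big(|\delta_\theta u|+\frac{|\delta_{R\theta}u|}R\Big)d\theta .
\end{equation}
If $|\delta_yu(x)|\le B|y|^{3/4}$ for $|y|\ge1$, the difference at $x$ is thus
$O(B)$. It also converges, because the integral over $|y|>1$ converges
absolutely and the term at radius $R$ is $O(BR^{-1/4})$. For \eqref{far1} we
can take $B\lesssim\|u\|_\psi\psi(x)$. For \eqref{far2}, take
$g=f(\cdot+x'-x)$ and use
$|\delta_yu|\le2\|\nabla f\|_{L^\infty}\min(|y|,|x-x'|)$.
\end{proof}

Set $W_R=0$ if $U_R[f_0](0)$ converges as $R\to\infty$, and
$W_R=U_R[f_0](0)$ otherwise. In both cases $U_R[f_0](0)-W_R$ converges.

\begin{definition}\label{def}
A continuous function $f\in X_T$ with $f(0)=f_0$ is a \emph{solution} of
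\eqref{M} on $[0,T]$ if the velocity $U[f]=\lim_{R\to\infty}(U_R[f]-W_R)$
exists for almost every $t$, belongs to $L^1_{loc}([0,T]\times\R^2)$, and
\begin{equation}\label{sol}
\partial_tf=N_1(f)+U[f]\cdot n_f
\end{equation}
in the sense of distributions.
\end{definition}

When $W_R=0$, \eqref{sol} says that $\partial_tf=\lim_RN_R(f)$ almost
everywhere, which is \eqref{M}. The converse is Proposition \ref{literal}.

\section{A priori estimates in \texorpdfstring{$\dot H^2$}{H2}}\label{s:H2}

Fix $R\ge1$. Let $f_0^R$ be the convolution of $f_0$ with a standard
nonnegative mollifier at scale $1/R$. Its semi-norms in $\dot H^2$ and
$\dot W^{1,\infty}$ do not exceed those of $f_0$, and $\nabla^2f_0^R\in H^m$
for all $m$. We consider
\begin{equation}\label{MR}\tag{$\mathcal M_R$}
\partial_tf=N_R(f)+R^{-1}\Delta f,\qquad f(0)=f_0^R .
\end{equation}
A solution of \eqref{MR} is called \emph{regular} if
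$f-f_0^R\in C([0,T];H^{9/2})\cap C^1([0,T];H^{5/2})$. Such solutions are
constructed in Lemma \ref{approx}.

Let $f$ be a regular solution and $w=\partial_i\partial_jf$. Then
$w\in H^{5/2}$, so $w$ and $w^2$ are admissible. Since
$\partial_i\partial_jG(a)=F(a)\Delta_yw
+F'(a)\,\Delta_y\partial_if\,\Delta_y\partial_jf$,
formulas \eqref{N1} and \eqref{L1} give
\begin{equation}\label{eqw}
\partial_tw=Lw+Q+R^{-1}\Delta w,\qquad
Q=\int_{|y|<R}\theta\cdot\nabla_x
\big(F'(a)\,\Delta_y\partial_if\,\Delta_y\partial_jf\big)\frac{dy}{|y|}.
\end{equation}
The dissipation will be
\[
J=\int_{\R^2}\int_{|y|<R}F(a)\,|\delta_y\nabla^2f|^2\,\frac{dy}{|y|^3}\,dx .
\]

\subsection{Estimate of the less singular term}

\begin{lemma}\label{less}
We have $\|Q\|_{L^2}\lesssim\Omega^{1/2}J^{1/2}+\Omega E^{1/2}$.
\end{lemma}

\begin{proof}
By the product rule, $|F'|\le\frac32F$ and $|F''|\lesssim1$,
\[
|Q|\lesssim\int_{|y|<R}\omega(|y|)\,F(a)\,|\delta_y\nabla^2f|\,\frac{dy}{|y|^3}
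+\int_{|y|<R}\omega(|y|)^2\,|\Delta_y\nabla f|\,\frac{dy}{|y|^3}.
\]
For the first integral, use Cauchy--Schwarz in $y$ and $F^2\le F$. For the
second, use Minkowski's inequality and $\|\Delta_y\nabla f\|_{L^2}\le E^{1/2}$.
\end{proof}

\subsection{Estimate of the most singular term}

\begin{lemma}\label{most}
We have
\[
2\int w\,Lw\,dx\le-\frac12\int_{\R^2}\int_{|y|<R}F(a)\,|\delta_yw|^2
\frac{dy}{|y|^3}\,dx+8\Omega\|w\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Insert $\nabla(w^2)=2w\nabla w$ and
$\delta_y(w^2)=2w\,\delta_yw-|\delta_yw|^2$ in \eqref{L2}. This gives
\[
2w\,Lw=L(w^2)-\int_{|y|<R}k\,|\delta_yw|^2\frac{dy}{|y|^3}
-\frac1R\int_{\Sp}F(\Delta_{R\theta}f)\,|\delta_{R\theta}w|^2\,d\theta .
\]
Since $w^2\in W^{2,1}$ and $\nabla^2f$ is bounded, $F(a)\Delta_y(w^2)$ is
bounded in $W^{1,1}(\R^2)$ uniformly in $y$. Hence $\int L(w^2)\,dx=0$ by
\eqref{L1} and Fubini's theorem. The last term is nonpositive. In the middle
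term we use $k\ge\frac12F(a)-2\omega(|y|)^2$, from \eqref{kernel}, and
$\|\delta_yw\|_{L^2}\le2\|w\|_{L^2}$.
\end{proof}

\subsection{Sobolev energy inequality}
Multiply \eqref{eqw} by $2w$, integrate and sum over $i,j$. The viscous term is
nonpositive, so Lemmas \ref{less} and \ref{most} give
$E'+\frac12J\lesssim(\Omega E)^{1/2}J^{1/2}+\Omega E$. By Young's inequality
and Lemma \ref{emb}, there is an absolute constant $C_0$ such that
\begin{equation}\label{energy}
E'+\tfrac14J\le C_0\,D\,E .
\end{equation}

\section{Slope control and uniform bounds}\label{s:slope}

The next two lemmas serve both for the slope and for uniqueness. The weight
$\psi_\eta(x)=\psi(\eta x)$ ensures that suprema are attained. The norms
$\|u\|_{\psi_\eta}=\sup|u|/\psi_\eta$ are all equivalent on $Y$.

\begin{lemma}\label{max}
Let $f,u$ be admissible, $\Omega(f)<\infty$ and $0<\eta\le1/R\le1$. Suppose
that $|u|\le M\psi_\eta$ on $\R^2$ and $u(x_0)=M\psi_\eta(x_0)$. Then
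\[
L_R[f]u(x_0)\lesssim(\Omega(f)+\eta)\,M\psi_\eta(x_0).
\]
\end{lemma}

\begin{proof}
The function $z=u-M\psi_\eta$ attains its maximum $0$ at $x_0$. Thus
$\nabla z(x_0)=0$ and, for $|y|\le R$,
\[
0\le\delta_yz(x_0)\le2M\psi_\eta(x_0-y)\le4M\psi_\eta(x_0).
\]
By \eqref{L2} and $k\ge-2\omega(|y|)^2$, we get
$Lz(x_0)\le8\Omega M\psi_\eta(x_0)$.

For $\psi_\eta$, the first integrand in \eqref{L2} equals
$\big(F(a)\,e_y\psi_\eta+F'(a)\,e_yf\,\Delta_y\psi_\eta\big)|y|^{-2}$. We have
$|e_y\psi_\eta|\lesssim\eta^2|y|$, $|\Delta_y\psi_\eta|\le\eta$ and
$|e_yf|\le(\Omega|y|)^{1/2}$. Therefore
\[
|L\psi_\eta|\lesssim\eta^2R+\eta(\Omega R)^{1/2}+\eta\lesssim\Omega+\eta .
\]
Since $Lu=Lz+ML\psi_\eta$ and $\psi_\eta\ge1$, the lemma follows.
\end{proof}

We also need the usual rule for differentiating a maximum, as in \cite{CC}.

\begin{lemma}\label{rad}
Let $u\in W^{1,1}(0,T;Y)$ and $M(t)=\|u(t)\|_{\psi_\eta}$. Then $M$ is
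absolutely continuous, and for almost every $t$ there are $x_t\in\R^2$ and
$\sigma=\pm1$ such that
\[
\sigma u(t,x_t)=M(t)\psi_\eta(x_t),\qquad
\sigma\partial_tu(t,x_t)=M'(t)\psi_\eta(x_t).
\]
\end{lemma}

\begin{proof}
Absolute continuity follows from the triangle inequality. Let $t\in(0,T)$ be a
time at which $M$ and $u$ are differentiable. Since $u(t)\in Y$, we can choose
$x_t$ and $\sigma$ satisfying the first equality. The function
$s\mapsto M(s)\psi_\eta(x_t)-\sigma u(s,x_t)$ is nonnegative and vanishes at
$s=t$, so its derivative vanishes there.
\end{proof}

\begin{prop}\label{unif}
Assume \eqref{small} with $c$ small enough, and let $\lambda=(1+4K^2)^{-3/2}$.
If $f$ is a regular solution of \eqref{MR} on $[0,T]$ with $T\le R$, then on
this interval
\begin{equation}\label{ub}
\|\nabla f(t)\|_{L^\infty}\le2K,\qquad
E(t)+\frac\lambda4\int_0^tD\,ds\le2e^{2\pi t/R}\|f_0\|_{\dot H^2}^2 .
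\end{equation}
\end{prop}

\begin{proof}
Let $I(t)=\int_0^tD\,ds$. For a unit vector $\nu$, the function
$u=\nu\cdot\nabla f$ belongs to $C^1([0,T];Y)$. By \eqref{N1} and \eqref{L1} it
solves $\partial_tu=Lu+R^{-1}\Delta u$. Let $\eta\le1/R$ and apply
Lemma \ref{rad}. Since $\sigma u-M\psi_\eta$ is maximal at $x_t$, we have
$\sigma\Delta u\le M\Delta\psi_\eta\lesssim\eta^2M$ there. Lemma \ref{max} then
gives $M'\lesssim(\Omega+\eta)M$. Integrate and let $\eta\to0$. After enlarging
$C_0$, we obtain
\begin{equation}\label{slope}
\|\nabla f(t)\|_{L^\infty}\le Ke^{C_0I(t)} .
\end{equation}

Consider the largest interval starting at $0$ on which $C_0I\le\log2$. There
the slope is at most $2K$ by \eqref{slope}, so $F(a)\ge\lambda$. The region
$|y|>R$ contributes at most $8\pi E/R$ to $D$. Hence
$J\ge\lambda D-8\pi E/R$, and \eqref{energy} becomes
\[
\Big(E+\frac\lambda4I\Big)'\le\Big(C_0D+\frac{2\pi}R\Big)E .
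\]
Gronwall's lemma gives \eqref{ub} on this interval. In particular, since
$\lambda^{-1}\le8(1+K^2)^{3/2}$,
\[
C_0I\le8e^{2\pi}C_0\lambda^{-1}\|f_0\|_{\dot H^2}^2\le64e^{2\pi}C_0c^2 .
\]
Fix $c$ so that the right-hand side is less than $\log2$. By continuity of $I$,
the interval is then all of $[0,T]$.
\end{proof}

\section{Existence}\label{s:ex}

In this section we assume \eqref{small}.

\subsection{The regularized problem}
Equation \eqref{MR} is a semilinear heat equation, and we solve it in the usual
way.

\begin{lemma}\label{approx}
Problem \eqref{MR} has a regular solution on $[0,R]$.
\end{lemma}

\begin{proof}
Here $C$ may depend on $R$ and $f_0$. Writing $f=f_0^R+g$, we must solve
\begin{equation}\label{duh}
g(t)=\int_0^te^{(t-s)\Delta/R}\,\Phi(g(s))\,ds,\qquad
\Phi(g)=N_R(f_0^R+g)+R^{-1}\Delta f_0^R .
\end{equation}
For $m\le3$ we have
\begin{gather*}
\|\delta_y\nabla g\|_{H^m}\le C|y|^{1/2}\|g\|_{H^{m+3/2}},\qquad
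\|\delta_y\nabla f_0^R\|_{H^m}\le C|y|,\\
\|\Delta_yg\|_{H^3}\le C\|g\|_{H^4},\qquad
\|\Delta_yf_0^R\|_{W^{3,\infty}}\le C .
\end{gather*}
The space $H^3$ is an algebra and $|y|^{-3/2}$ is locally integrable. So the
chain rule and the first formula in \eqref{N1} show that
$\Phi:H^{9/2}\to H^3$ is Lipschitz on bounded sets. For bounded $t$, the norm
of $e^{t\Delta/R}:H^m\to H^{m+3/2}$ is at most $Ct^{-3/4}$. The contraction
principle gives a maximal solution $g\in C([0,T^*);H^{9/2})$, whose norm is
unbounded if $T^*<\infty$. The equation gives
$\partial_tg\in C([0,T^*);H^{5/2})$.

Suppose that $T^*\le R$. By Proposition \ref{unif}, $E$ and
$\|\nabla f\|_{L^\infty}$ are bounded on $[0,T^*)$. Recall the
Gagliardo--Nirenberg inequality \cite{Nir}: if $p\in L^\infty$ and
$\nabla p\in H^{m-1}$, then
$\|\nabla^jp\|_{L^{2m/j}}\le C\|p\|_{L^\infty}^{1-j/m}\|\nabla^mp\|_{L^2}^{j/m}$
for $1\le j\le m$. With H\"older's inequality it gives the standard product and
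composition estimate
\[
\|\nabla^m(F(a)q)\|_{L^2}\le C(\|a\|_{L^\infty})
\big(\|\nabla^mq\|_{L^2}+\|q\|_{L^\infty}\|\nabla^ma\|_{L^2}\big).
\]
Take $q=\delta_y\nabla f$, so that $\|q\|_{L^\infty}\le(\Omega|y|)^{1/2}$. For
$m=1$ and $m=3$ we find
\[
\|\Phi(g)\|_{H^m}\le
C\big(1+\|g\|_{H^{m+3/2}}+\Omega^{1/2}\|\nabla^{m+1}f\|_{L^2}\big).
\]
For $m=1$ the right-hand side is at most $C(1+\|g\|_{H^{5/2}})$, because $E$ is
bounded and $\Omega\lesssim D$. Thus \eqref{duh} gives
\[
\|g(t)\|_{H^{5/2}}\le C\int_0^t(t-s)^{-3/4}\big(1+\|g(s)\|_{H^{5/2}}\big)ds .
\]
Multiplying by $e^{-\mu t}$ with $\mu$ large and taking suprema shows that
$\|g\|_{H^{5/2}}$ is bounded on $[0,T^*)$. So $\Omega$ is bounded. The estimate
for $m=3$ is now linear as well, and the same argument bounds
$\|g\|_{H^{9/2}}$. This contradiction proves that $T^*>R$.
\end{proof}

\subsection{Passage to the limit}
For $R\in\mathbb N$, let $\tilde f^R$ be the solution given by
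Lemma \ref{approx}. Write $W_R=(W_R',W_R'')\in\R^2\times\R$ and set
$f^R(t,x)=\tilde f^R(t,x-tW_R')+tW_R''$. Then $f^R$ still satisfies \eqref{ub},
$f^R-f_0$ is bounded on $[0,R]\times\R^2$, and by \eqref{split}
\begin{equation}\label{eqR}
\partial_tf^R-R^{-1}\Delta f^R=N_1(f^R)+\big(U_R[f^R]-W_R\big)\cdot n_{f^R}.
\end{equation}
Fix $T$ and let $R\ge T$. From now on $C$ may depend on $T$ and $f_0$, but not
on $R$.

By Lemma \ref{emb} and \eqref{ub}, $N_1(f^R)$ is bounded in
$L^2(0,T;L^\infty)$. Comparing $U_R[f^R](x)$ with $U_R[f_0](x)$ and then with
$U_R[f_0](0)$, we get from \eqref{far1} and \eqref{far2} that
\[
\|U_R[f^R]-W_R\|_\psi\le C\big(1+\|f^R-f_0\|_\psi\big).
\]
For $0\le\tau\le1$ we have $\|e^{\tau\Delta}u\|_\psi\lesssim\|u\|_\psi$ and
$|e^{\tau\Delta}f_0^R-f_0|\le C$. Duhamel's formula for \eqref{eqR} and
Gronwall's lemma therefore give
\begin{equation}\label{growth}
\|f^R(t)-f_0\|_\psi+\|U_R[f^R(t)]-W_R\|_\psi\le C,\qquad 0\le t\le T .
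\end{equation}

It follows from \eqref{eqR} that $\partial_tf^R$ is bounded in
$L^2_{loc}([0,T]\times\R^2)$. Averaging over a disc of radius
$\varepsilon\le1$ gives
$|f^R(t,x)-f^R(s,x)|\le4K\varepsilon+C\varepsilon^{-1}|t-s|^{1/2}$, locally
uniformly in $x$. By the Arzel\`a--Ascoli theorem, a subsequence converges
locally uniformly on $[0,\infty)\times\R^2$ to a function $f$ with $f(0)=f_0$.
Weak lower semicontinuity in \eqref{ub} gives \eqref{bounds}, so $f\in X_T$.

By \eqref{growth}, $\|f(t)-f_0\|_\psi\le C$. Hence, by \eqref{far1} and
\eqref{far2}, the limit $U[f]$ exists and $\|U[f]\|_\psi\le C$. By \eqref{far0}
and dominated convergence, $U_R[f^R]-U_R[f]\to0$ pointwise. Thus
$U_R[f^R]-W_R\to U[f]$ in $L^1_{loc}$, while $n_{f^R}\to n_f$ weakly-$*$ in
$L^\infty$. Finally,
\[
N_1(f^R)=\nabla\cdot\int_{|y|<1}\theta\,G(\Delta_yf^R)\frac{dy}{|y|}
\longrightarrow N_1(f)
\]
in the sense of distributions. So \eqref{eqR} converges to \eqref{sol}, and $f$
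is a global solution.

\section{Uniqueness}\label{s:un}

\begin{lemma}\label{uniq}
Two solutions $f,g\in X_T$ with the same initial datum coincide.
\end{lemma}

\begin{proof}
By \eqref{far2}, the locally integrable functions $U[f]$ and $U[g]$ are
uniformly $\frac14$-H\"older in $x$. They therefore belong to $L^1(0,T;Y)$. So
do $N_1(f)$ and $N_1(g)$, by Lemma \ref{emb}. Hence $u=f-g$ belongs to
$W^{1,1}(0,T;Y)$. For almost every $t$, the functions $f(t)$ and $g(t)$ are
admissible and
\[
\partial_tu=\int_0^1L_1[g+su]u\,ds+U[f]\cdot(\nabla u,0)
+\big(U[f]-U[g]\big)\cdot n_g .
\]
Let $M(t)=\|u(t)\|_\psi$. Multiply by $\sigma$ and evaluate at the point $x_t$
of Lemma \ref{rad}, with $\eta=1$. For the first term, use Lemma \ref{max} with
$R=\eta=1$ and $\Omega(g+su)\le\Omega(f)+\Omega(g)$. For the second, use
$|\nabla u(x_t)|=M|\nabla\psi(x_t)|\le M$. For the third, use \eqref{far1}. We
obtain
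\[
M'\lesssim\big(1+\Omega(f)+\Omega(g)+\|U[f]\|_\psi
+\|\nabla g\|_{L^\infty}\big)M .
\]
The coefficient is integrable on $(0,T)$ and $M(0)=0$. Thus $M=0$.
\end{proof}

This completes the proof of Theorem \ref{main}. We end by checking that
Definition \ref{def} excludes no function that satisfies \eqref{M} literally.
This fact was not used above.

\begin{prop}\label{literal}
Let $f\in X_T$ be continuous, with $f(0)=f_0$ and
$\partial_tf\in L^1_{loc}([0,T]\times\R^2)$. If $N_R(f)\to\partial_tf$ almost
everywhere, then $W_R=0$ and $f$ is a solution in the sense of
Definition \ref{def}.
\end{prop}

\begin{proof}
Let $P_R(t)=U_R[f(t)](0)$, and let $\mathcal O\subset[0,T]$ be the relatively
open set of times at which $f(t)$ is not affine. Outside $\mathcal O$ we have
$P_R=0$ by oddness. For $t\in\mathcal O$, no nonzero vector is orthogonal to
$n_f(t,x)$ for almost every $x$. Indeed, $\nabla^2f(t)$ would otherwise be
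invariant in one direction and square integrable, hence zero. By \eqref{split}
and \eqref{far2}, $P_R\cdot n_f$ converges almost everywhere. It follows that
$P(t)=\lim_RP_R(t)$ exists for almost every $t$, and that
\[
\|\partial_tf-P(t)\cdot n_f\|_\psi\le C\big(1+\Omega(f)\big).
\]
Near any time in $\mathcal O$, there are three test functions $\phi_i$ such
that the vectors $\int n_f\phi_i\,dx$, which are continuous in $t$, form a
basis of $\R^3$. Hence $P\in L^1_{loc}(\mathcal O)$.

If $P(t_1)$ exists and $P$ is integrable between $t_1$ and $t$, then
\eqref{far1} gives
\[
|P(t)-P(t_1)|\lesssim\|f(t)-f(t_1)\|_\psi
\le C\Big|\int_{t_1}^t\big(1+\Omega(f)+|P|\big)ds\Big| .
\]
By Gronwall's lemma, $|P(t)|\le C(1+|P(t_1)|)$ with $C$ independent of $t$ and
$t_1$. So $P$ is bounded on each component of $\mathcal O$. If
$\mathcal O\ne[0,T]$, each component has an endpoint $t_1\notin\mathcal O$.
There $P(t_1)=0$, so the bound is the same for all components. In either case
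$P\in L^\infty(0,T)$ and $\|f(t)-f_0\|_\psi<\infty$. By \eqref{far1}, $P_R(0)$
converges, that is, $W_R=0$. By \eqref{far2}, $U[f]$ is locally bounded, and
\eqref{sol} follows from \eqref{split}.
\end{proof}

\end{document}
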